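# Stable symplectic autoencoders: Cayley interpolation, entropy bounds and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symplectic model order reduction replaces a large Hamiltonian phase space by a small symplectic subspace or by a curved symplectic submanifold. We determine the best algebraic approximation rates in the curved case. For every compact set, symplectic autoencoders with Lipschitz constant 6 attain every algebraic decay rate of the entropy numbers, with constants independent of the full dimension. No Lipschitz stable encoder–decoder pair, symplectic or not, has a better rate. The autoencoders consist of two nonlinear Cayley transforms and a linear symplectic projection. For solution sets that depend Hölder continuously on $d$ parameters, accuracy $\varepsilon$ is reached in dimension $O(d\log^3(1/\varepsilon))$, whereas linear bases can require dimension of order $\varepsilon^{-2}$. The reduced space also carries stable symplectic time-stepping maps with an a priori error bound. The main tool is a dimension-free Poincaré lemma for finite point sets.

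## 1. Introduction

Let $K\subset\mathbb R^{2n}$ be a compact set of states of a parameterized Hamiltonian system. Linear symplectic model reduction approximates $x\in K$ by $UU^+x$, where

$$U\in\operatorname{SpSt}(2n,2k)=\{U\in\mathbb R^{2n\times 2k}\mid U^TJ_{2n}U=J_{2k}\},\qquad U^+=J_{2k}^TU^TJ_{2n},$$

and $J_{2n}=\begin{bmatrix}0&I_n\\-I_n&0\end{bmatrix}$. Nonlinear symplectic model reduction first applies a symplectomorphism $\Psi$ of $\mathbb R^{2n}$. This leads to the problem

$$\inf_{\Psi,\,U}\ \max_{x\in K}\ \big|x-\Psi^{-1}\big(UU^+\Psi(x)\big)\big|. \tag{1.1}$$

For numerical use, the maps involved must have moderate Lipschitz constants. We ask how fast (1.1) decays with $k$ under this requirement, and whether preserving the symplectic structure slows the decay.

**Related work and state of the art.** The least squares problem with $\Psi=\mathrm{id}$ is the proper symplectic decomposition of Peng and Mohseni [1]. Bendokat and Zimmermann [2] develop the geometry of the symplectic Stiefel and Grassmann manifolds and attack this problem by Riemannian optimization with Cayley retractions. Even an optimal subspace is limited by the Kolmogorov width of $K$, which can decay as slowly as $k^{-1/2}$ for transport and wave problems [3, 4].

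This limitation motivated symplectic reduction on nonlinear manifolds [5] and exactly symplectic autoencoders [6, 7, 8]. Feng, Tang, Xie, Zhang and Zhu [8] prove that such networks can approximate a given symplectic embedding. Their theorem does not say in which dimension a good embedding exists.

Without the symplectic constraint, that question was answered by Cohen, DeVore, Petrova and Wojtaszczyk [9]; see also the survey [10]. They show that the best rates of stable encoder–decoder pairs in Hilbert space are those of the entropy numbers of $K$. Their construction projects a net of $K$ by the Johnson–Lindenstrauss lemma [11] and then applies Lipschitz extension. We know of no earlier rate theorem of this kind for symplectic autoencoders.

Symplectic area obstructs a direct transfer. Place points at spacing $\varepsilon$ on a unit circle in a complex line. A symplectomorphism with bounded Lipschitz constant changes the symplectic area of this polygon by $O(\varepsilon)$. A random projection to $\mathbb C^k$ typically changes it by about $k^{-1/2}$. Extending the projection would therefore require $k\gtrsim\varepsilon^{-2}$, which is the linear barrier again.

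**Main original contributions.** We remove this obstruction by a nonlinear correction of the reduced momenta.

1. For every compact $K$, the error (1.1) is at most $36\varepsilon$ for some 6-bi-Lipschitz $\Psi$ and some
$$k\le C\Big(\sum_{j\ge0}\sqrt{\mathcal H(K,2^j\varepsilon)}\Big)^2,$$
where $\mathcal H$ is the metric entropy and $C$ is universal (Theorem 4.3).
2. Stable symplectic autoencoders, arbitrary stable autoencoders and entropy numbers have exactly the same algebraic rates (Theorem 4.4).
3. Any $m$ snapshots can be reproduced exactly with $k=O(\log^3m)$ (Theorem 4.2).
4. Every bi-Lipschitz symplectic time step of the full model has a stable symplectic counterpart on the reduced space (Theorem 5.1).

The correction comes from the discrete Poincaré lemma in Theorem 3.4. Its proof builds on three known ideas. The first is three-point duality for functions with Lipschitz gradient, as in Bołbotowski and Bouchitté [12]. The second is the forward–backward martingale decomposition of Lyons and Zheng [13], used in metric geometry by Naor, Peres, Schramm and Sheffield [14]. The third is the counting of scales by local growth, as in measured descent [15].

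**Organisation.** Section 2 introduces the autoencoders and solves an interpolation problem for Cayley transforms. Section 3 proves the Poincaré lemma, and Section 4 derives the approximation results. Section 5 treats reduced dynamics and computational issues, and Section 6 concludes.

## 2. Symplectic autoencoders

We write $|\cdot|$ for the Euclidean norm and $\omega(x,y)=\langle x,Jy\rangle$. We identify $(q,p)\in\mathbb R^{2n}$ with $q+ip\in\mathbb C^n$, so that $J$ is multiplication by $-i$ and unitary maps are symplectic. Symplectomorphisms are smooth and globally defined. A bijection is *$\gamma$-bi-Lipschitz* if it and its inverse are $\gamma$-Lipschitz. The letters $c,C$ and the symbol $O(\cdot)$ refer to universal constants.

Let $U\in\operatorname{SpSt}(2n,2k)$ have orthonormal columns. Equivalently, $U$ is a complex linear isometry $\mathbb C^k\to\mathbb C^n$, and then $U^+=U^T$. A *$\gamma$-stable symplectic autoencoder of order $k$* is a pair

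$$\mathsf{enc}=U^+\circ\Psi,\qquad \mathsf{dec}=\Psi^{-1}\circ U,$$

where $\Psi$ is a $\gamma$-bi-Lipschitz symplectomorphism. Order $0$ is allowed. Both maps are $\gamma$-Lipschitz, $\mathsf{enc}\circ\mathsf{dec}=\mathrm{id}$, and every Jacobian of $\mathsf{dec}$ lies in $\operatorname{SpSt}(2n,2k)$.

### 2.1. The nonlinear Cayley transform

For a smooth function $S\colon\mathbb R^{2n}\to\mathbb R$ with $\|\nabla^2S\|_2\le\ell<1$ everywhere, define

$$\operatorname{cay}(S)=(\mathrm{id}+J\nabla S)\circ(\mathrm{id}-J\nabla S)^{-1}.$$

This is a step of the implicit midpoint rule [16]. Since $J\nabla S$ is a contraction, both factors are diffeomorphisms. Each Jacobian of $\operatorname{cay}(S)$ is the Cayley transform of a Hamiltonian matrix and hence symplectic. The inverse map is $\operatorname{cay}(-S)$. Thus $\operatorname{cay}(S)$ is a $\frac{1+\ell}{1-\ell}$-bi-Lipschitz symplectomorphism.

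### 2.2. Cayley interpolation

We use the extension theorem of Wells [17] in the form of [18, Theorem 3.4].

**Theorem 2.1 (Wells).** *Let $Z\subset\mathbb R^d$, $f\colon Z\to\mathbb R$, $g\colon Z\to\mathbb R^d$ and $\Lambda>0$. Suppose that for all $x,y\in Z$,*

$$\big|f_x-f_y+\tfrac12\langle g_x+g_y,y-x\rangle\big|\le\tfrac\Lambda4|x-y|^2-\tfrac1{4\Lambda}|g_x-g_y|^2.$$

*Then there is $S\colon\mathbb R^d\to\mathbb R$ with $\Lambda$-Lipschitz gradient such that $S=f$ and $\nabla S=g$ on $Z$.*

It yields a dimension-free criterion for moving one point configuration to another.

**Proposition 2.2.** *Let $a_x,b_x\in\mathbb R^{2n}$ be indexed by a finite set. Put $z_x=(a_x+b_x)/2$ and $v_x=(b_x-a_x)/2$, and assume that the $z_x$ are distinct. Suppose that there are $\ell,\eta>0$ and real numbers $\psi_x$ such that for all $x,y$,*

$$|v_x-v_y|\le\ell|z_x-z_y|,\qquad |\omega(b_x,b_y)-\omega(a_x,a_y)-\psi_y+\psi_x|\le\eta|z_x-z_y|^2 .$$

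*If $\ell+\eta<\ell'<1$, there is a smooth $S$ with $\|\nabla^2S\|_2\le\ell'$ and $\operatorname{cay}(S)(a_x)=b_x$ for all $x$.*

*Proof.* Put $g_x=J^Tv_x$ and $4f_x=\psi_x+2\omega(v_x,z_x)$. By bilinearity,

$$\omega(b_x,b_y)-\omega(a_x,a_y)=2\omega(v_x+v_y,z_y-z_x)+2\omega(v_x,z_x)-2\omega(v_y,z_y).$$

The second hypothesis therefore reads

$$\big|f_x-f_y+\tfrac12\langle g_x+g_y,z_y-z_x\rangle\big|\le\tfrac\eta4|z_x-z_y|^2.$$

For $\Lambda=\ell+\eta$ we have $\Lambda-\ell^2/\Lambda\ge\eta$. Theorem 2.1 gives $S_0$ with $\Lambda$-Lipschitz gradient and $\nabla S_0(z_x)=g_x$.

Let $S_\rho$ be a mollification of $S_0$ at radius $\rho$. Fix smooth bump functions $\chi_x$ with disjoint supports and $\chi_x=1$ near $z_x$. Then

$$S(z)=S_\rho(z)+\sum_x\chi_x(z)\langle g_x-\nabla S_\rho(z_x),z-z_x\rangle$$

satisfies $J\nabla S(z_x)=v_x$. The Hessian of the sum tends to zero uniformly as $\rho\to0$, so $\|\nabla^2S\|_2\le\ell'$ for small $\rho$. Finally, $\operatorname{cay}(S)$ sends $z_x-v_x$ to $z_x+v_x$. ∎

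## 3. The discrete Poincaré lemma

Let $X\subset\mathbb R^k$ have $m$ points. A *system of nets* is a family $(X_j)_{j\in\mathbb Z}$ with $X_{j+1}\subset X_j\subset X$, such that every point of $X$ is within distance $2^j$ of $X_j$, and $X_j$ is a single point for large $j$.

Throughout this section we fix such a system and an antisymmetric function $A\colon X\times X\to\mathbb R$. We assume that

$$|A(x,y)+A(y,z)+A(z,x)|\le\kappa_j|x-y|\,|y-z|\qquad(x,y,z\in X_j), \tag{3.1}$$

where the $\kappa_j\ge0$ are nonincreasing and $0<\kappa:=\sup_j\kappa_j<\infty$. Our goal is a Lipschitz vector field whose line integrals reproduce $A$, up to a potential difference and a second order error.

### 3.1. Active scales and martingale jumps

With closed balls, call $j$ *active at $x\in X$* if

$$\#\big(X\cap B(x,3\cdot2^j)\big)\ge2\,\#\big(X\cap B(x,2^j/8)\big).$$

Define

$$\Gamma=\kappa+\max_{x\in X}\sum_{j\text{ active at }x}\kappa_{j-1}. \tag{3.2}$$

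**Lemma 3.1.** *At most $5\log_2m$ scales are active at any point. If $j$ is active at neither $x$ nor $y$ and $|x-y|\le2\cdot2^j$, then $|x-y|\le2^j/4$.*

*Proof.* The numbers $n_j=\#(X\cap B(x,2^j/8))$ are nondecreasing and lie between $1$ and $m$. If $j$ is active, then $n_{j+5}\ge2n_j$. This proves the first claim.

If $2^j/4<|x-y|\le2\cdot2^j$, the balls $B(x,2^j/8)$ and $B(y,2^j/8)$ are disjoint. Both lie in $B(x,3\cdot2^j)\cap B(y,3\cdot2^j)$. Hence $j$ is active at the center of the one containing fewer points. ∎

For a sequence $M_0,\dots,M_T$ in $\mathbb R^k$, let $\mathcal N_\lambda(M)$ be the largest number of disjoint intervals $[s,u]$ with $|M_u-M_s|\ge\lambda$. The following inequality is classical.

**Lemma 3.2.** *If $M$ is a square integrable martingale, then*

$$\lambda^2\,\mathbb E\mathcal N_\lambda(M)\le4\sum_t\mathbb E|M_t-M_{t-1}|^2.$$

*Proof.* Put $\tau_0=0$, and let $\tau_{i+1}$ be the first $t>\tau_i$ with $|M_t-M_{\tau_i}|\ge\lambda/2$. If $|M_u-M_s|\ge\lambda$, then $(s,u]$ contains some $\tau_i$. Thus

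$$\tfrac{\lambda^2}4\mathcal N_\lambda(M)\le\sum_i|M_{\tau_{i+1}\wedge T}-M_{\tau_i\wedge T}|^2.$$

Take expectations and use the orthogonality of martingale increments. ∎

### 3.2. Balanced measures

Let $\nu$ be a finitely supported probability measure on triples $(x,w,y)\in X\times\mathbb R^k\times X$. We call it *balanced* if for every $u\in X$,

$$\nu(x=u)=\nu(y=u),\qquad \mathbb E_\nu[w\,1_{x=u}]=\mathbb E_\nu[w\,1_{y=u}].$$

Its *energy* is $\mathcal E=\mathbb E_\nu(|w-x|^2+|w-y|^2)$. The next estimate is the core of the argument.

**Lemma 3.3.** *Every balanced measure satisfies $|\mathbb E_\nu A(x,y)|\le2\cdot10^5\,\Gamma\mathcal E$.*

*Proof.* **Step 1: a stationary chain.** Put $\pi(u)=\nu(x=u)$. Draw $x_0$ from $\pi$, and successively draw $(w_t,x_{t+1})$ from $\nu(\,\cdot\mid x=x_t)$ for $0\le t<N$. Each triple $(x_t,w_t,x_{t+1})$ has law $\nu$. A path has probability

$$\prod_{t=0}^{N-1}\nu(x_t,w_t,x_{t+1})\Big/\prod_{t=1}^{N-1}\pi(x_t),$$

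so the reversed path is generated in the same way from $\nu(\,\cdot\mid y=x_{t+1})$.

By balance, $\bar w(u):=\mathbb E_\nu[w\mid x=u]=\mathbb E_\nu[w\mid y=u]$ whenever $\pi(u)>0$. For $1\le t<N$, define

$$D_t=w_t-\bar w(x_t),\qquad D_t'=w_{t-1}-\bar w(x_t).$$

Then $w_t-w_{t-1}=D_t-D_t'$. The vector $D_t$ has mean zero given the path up to $x_t$, and $D_t'$ has mean zero given the path from $x_t$ onwards.

Put $d_t=|w_t-x_t|+|w_t-x_{t+1}|$. Since conditional means minimize mean square distances,

$$\mathbb E|D_t|^2+\mathbb E|D_t'|^2\le\mathcal E,\qquad \mathbb E d_t^2\le2\mathcal E. \tag{3.3}$$

**Step 2: the length of the path at scale $r=2^j$.** Put $t_0=0$, and let $t_{i+1}$ be the first $t\in(t_i,N]$ with $|x_t-x_{t_i}|>r$, as long as there is one. Call the intervals $[t_i,t_{i+1}]$ blocks, and define

$$V_j=\sum_i|x_{t_{i+1}}-x_{t_i}|.$$

Let $\chi_j$ be the indicator of the points at which $j$ is active. For $0\le t<N$, put

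$$M_t=\sum_{s=1}^t\chi_j(x_s)D_s,\qquad M_t'=\sum_{s=1}^t\chi_j(x_s)D_s'.$$

Both $M_t$ and $M'_{N-1}-M'_{N-1-t}$ are martingales. Jump counts do not change under time reversal, so Lemma 3.2 applies to $M$ and to $M'$.

Consider a block $[a,b]$. If $\max_{a\le t<b}d_t>r/40$, then

$$|x_b-x_a|\le r+d_{b-1}\le41\max_{a\le t<b}d_t.$$

Otherwise $|x_b-x_a|\le2r$. In this case there are $a\le s<u\le b$ such that $|x_u-x_s|>3r/8$ and $j$ is active at all of $x_{s+1},\dots,x_{u-1}$. To see this, note that $(s,u)=(a,b)$ works if there is no inactive interior point. If there is one, let $a'\le b'$ be the first and last inactive interior times. Both $x_{a'}$ and $x_{b'}$ are within $r$ of $x_a$, so Lemma 3.1 gives $|x_{a'}-x_{b'}|\le r/4$. Then $(a,a')$ or $(b',b)$ works.

For this pair,

$$|(M_{u-1}-M_s)-(M'_{u-1}-M'_s)|=|w_{u-1}-w_s|\ge\tfrac{3r}8-\tfrac r{20}>\tfrac r4 .$$

The intervals $[s,u-1]$ of different blocks are disjoint. Hence there are at most $\mathcal N_{r/8}(M)+\mathcal N_{r/8}(M')$ blocks of the second kind. By Lemma 3.2,

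$$2^j\,\mathbb EV_j\le41\sum_t\mathbb E\big[2^jd_t1_{2^j<40d_t}\big]+512\sum_t\mathbb E\big[\chi_j(x_t)(|D_t|^2+|D_t'|^2)\big].$$

Multiply by $\kappa_{j-1}$ and sum over $j$. Using $\sum_j2^j1_{2^j<40d}\le80d$ together with (3.2) and (3.3), we obtain

$$\sum_j\kappa_{j-1}2^j\,\mathbb EV_j\le\big(6560\kappa+512(\Gamma-\kappa)\big)N\mathcal E\le6560\,\Gamma N\mathcal E. \tag{3.4}$$

**Step 3: comparing consecutive scales.** For $0\le t\le N$, let $t_i$ be the last time selected at scale $2^j$ with $t_i\le t$. Let $y_t^j$ be a fixed nearest point of $X_j$ to $x_{t_i}$. Then

$$|y_t^j-x_t|\le2\cdot2^j,\qquad \sum_t|y^j_{t+1}-y^j_t|\le3V_j.$$

Put $I_j=\sum_{t=0}^{N-1}A(y_t^j,y_{t+1}^j)$. There are $j_0<j_1$, depending only on the nets, such that $y^{j_0}_t=x_t$ for all $t$ and $I_{j_1}=0$.

Write $y=y^j$ and $y'=y^{j+1}$. Both paths lie in $X_j$, and $|y_t-y_t'|\le6\cdot2^j$. The cyclic sums in (3.1) for the triples $(y_t,y_{t+1},y'_{t+1})$ and $(y'_{t+1},y'_t,y_t)$ add up to

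$$A(y_t,y_{t+1})-A(y'_t,y'_{t+1})+A(y_{t+1},y'_{t+1})-A(y_t,y'_t).$$

The last two terms telescope in $t$. Therefore

$$|I_j-I_{j+1}|\le18\kappa_j2^j(V_j+V_{j+1})+2\max|A|.$$

Summing over $j_0\le j<j_1$ and applying (3.4) gives

$$N|\mathbb E_\nu A|=|\mathbb EI_{j_0}|\le27\cdot6560\,\Gamma N\mathcal E+2(j_1-j_0)\max|A|.$$

Divide by $N$ and let $N\to\infty$. ∎

### 3.3. Lipschitz primitives

Linear programming duality now produces the vector field.

**Theorem 3.4.** *Let $\Lambda=4\cdot10^5\,\Gamma$. There are $f\colon X\to\mathbb R$ and $g\colon X\to\mathbb R^k$ such that for all $x,y\in X$,*

$$\big|f_x-f_y+\tfrac12\langle g_x+g_y,y-x\rangle-A(x,y)\big|\le\tfrac\Lambda4|x-y|^2-\tfrac1{4\Lambda}|g_x-g_y|^2. \tag{3.5}$$

*In particular, $g$ is $\Lambda$-Lipschitz.*

*Proof.* We seek affine functions $h_x(w)=f_x+\langle g_x,w-x\rangle$ with

$$h_x(w)-h_y(w)\le A(x,y)+\tfrac\Lambda2\big(|w-x|^2+|w-y|^2\big) \tag{3.6}$$

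for all $x,y\in X$ and $w\in\mathbb R^k$.

By Farkas' lemma, a finite subsystem is solvable if every convex combination with identically vanishing left side has a nonnegative right side. The left side vanishes identically exactly when the weights form a balanced measure. The right side is then $\mathbb E_\nu A+\frac\Lambda2\mathcal E$, which is nonnegative by Lemma 3.3.

Only differences of the $h_x$ occur, so we may impose $h_{x_*}=0$ for one point $x_*$. The inequalities in which $w$ is zero or a coordinate vector then confine $(f,g)$ to a compact set. By the finite intersection property, all of (3.6) can be satisfied at once.

Substitute $w=\frac{x+y}2+\frac{g_x-g_y}{2\Lambda}$. This gives (3.5) without the absolute value. The expression inside the absolute value is antisymmetric in $x,y$, so (3.5) follows. ∎

## 4. The symplectic manifold widths

For nonempty compact $K$, let $\mathcal H(K,t)$ be the natural logarithm of the largest cardinality of a subset with pairwise distances greater than $t$. Define

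$$\Sigma(K,\varepsilon)=\sum_{j\ge0}\sqrt{\mathcal H(K,2^j\varepsilon)}.$$

The terms with $2^j\varepsilon\ge\operatorname{diam}K$ vanish.

### 4.1. Random complex projections

For $1\le k<n$, let $P$ be the projection onto $\mathbb C^k\subset\mathbb C^n$. Put

$$Q=I-P,\qquad\theta=k/n,\qquad G=\theta^{-1/2}P,\qquad\beta(u,v)=\omega(Gu,Gv)-\omega(u,v).$$

**Lemma 4.1.** *Let $X\subset\mathbb C^n$ have $m\ge2$ points and a system of nets $(X_j)$. Put $\xi_j=(120\log\#X_j/k)^{1/2}$ and $\xi=(120\log m/k)^{1/2}$, and assume $\xi\le1/2$. After a unitary change of coordinates, every $u\in X-X$ satisfies*

$$\big||Gu|^2-|u|^2\big|\le\xi|u|^2,\qquad \tfrac12|u|\le|\operatorname{Re}Gu|\le|u|,$$

*and for every $j$ and all $x,y,z\in X_j$,*

$$|\beta(y-x,z-y)|\le\xi_j|y-x|\,|z-y|.$$

*Proof.* Let $\Pi$ be a coordinate projection of rank $s<d$, and let $u$ be uniform on the unit sphere of $\mathbb R^d$. By [19, Lemma 2.2],

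$$\mathbb P\big(\big|\tfrac ds|\Pi u|^2-1\big|>t\big)\le2e^{-st^2/12}\qquad(0<t<1).$$

Choose the unitary coordinates at random according to Haar measure. For a net $X_j$ with $\mu\ge2$ points, require that the following squared norms be preserved up to relative error $\xi_j$:

- those of all differences of its points, under $G$ and under $\sqrt2\operatorname{Re}G$;
- those of all $u\pm Jv$ under $G$, where $u,v$ are the normalized nonzero differences $y-x$, $z-y$ of its points.

These are at most $3\mu^3$ conditions, and each fails with probability at most $2\mu^{-10}$. Distinct nets have distinct cardinalities, and $\sum_{\mu\ge2}6\mu^{-7}<1$. So all conditions hold for some choice of coordinates.

Since $X$ is itself one of the nets, the first two claims follow. The third follows from $GJ=JG$ and the identity $4\omega(u,v)=|u+Jv|^2-|u-Jv|^2$. ∎

### 4.2. Finite sets

**Theorem 4.2.** *Let $X\subset\mathbb R^{2n}$ consist of $m$ points with pairwise distances greater than $\varepsilon$. There is a 6-bi-Lipschitz symplectomorphism*

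$$\Psi=\operatorname{cay}(S_2)\circ\operatorname{cay}(S_1)$$

*that maps $X$ into a complex subspace of complex dimension*

$$k\le C\min\{\Sigma(X,\varepsilon)^2,\ \log^3m\}.$$

*Proof.* For $m=1$, use a translation, which is the Cayley transform of a linear function. Let $m\ge2$. Conjugation by a dilation or a unitary map preserves Cayley transforms and their Hessian bounds. We may therefore assume $\varepsilon=1$ and choose unitary coordinates freely.

Put $\sigma=\min\{\Sigma(X,1),(\log m)^{3/2}\}$, so that $\sigma\ge\frac12\sqrt{\log m}$. Let $\delta>0$ be a small universal constant, fixed in Step 3. Let $k=\lceil C_0\sigma^2\rceil$, where $C_0$ is large in terms of $\delta$. If $k>\delta^2n$, the theorem holds with $\Psi=\mathrm{id}$ and the whole space. Assume from now on that $\theta\le\delta^2$.

**Step 1: the momentum correction.** Build nets from coarse to fine, extending $X_{j+1}$ to a maximal subset $X_j\subset X$ with pairwise distances greater than $2^j$. Then $\log\#X_j\le\mathcal H(X,2^j)$. Apply Lemma 4.1, and put $q_x=\operatorname{Re}Gx\in\mathbb R^k$.

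The map $q$ is injective and 1-Lipschitz on $X$, so the sets $q(X_j)$ form a system of nets for $q(X)$. Define $A(q_x,q_y)=\frac12\beta(x,y)$. Since

$$\beta(x,y)+\beta(y,z)+\beta(z,x)=\beta(y-x,z-y),$$

condition (3.1) holds with $\kappa_j=2\xi_j$.

We bound $\Gamma$ in two ways. Lemma 3.1 gives $\Gamma\le2\xi(1+5\log_2m)$. Moreover, distances in $q(X)$ exceed $1/2$, so only scales $j\ge-2$ can be active. This gives

$$\Gamma\le8\xi+2\sum_{j\ge0}\xi_j\le10\sqrt{120/k}\;\Sigma(X,1).$$

Together, these bounds show $\Gamma\le C\sigma/\sqrt k$. We choose $C_0$ so large that Theorem 3.4 yields $f_x$ and $g_x$ with $\Lambda\le\delta$. Then also $\xi\le\delta$.

**Step 2: a path of configurations.** For $t\in[0,1]$, put $s_t=\sqrt{t+(1-t)\theta}$ and

$$F_t(x)=\sqrt{1-t}\,Qx+s_tGx+\frac t{s_t}\,ig_x .$$

Then $F_0(x)=x$ and $F_1(x)\in\mathbb C^k$. The vectors $g_x$ are real, so $\omega(ig_x,ig_y)=0$. Using $\omega(Qx,Qy)=\omega(x,y)-\theta\,\omega(Gx,Gy)$, we find

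$$\omega(F_t(x),F_t(y))=\omega(x,y)+t\big(\beta(x,y)+\langle q_x,g_y\rangle-\langle g_x,q_y\rangle\big).$$

With $\psi_x=\langle g_x,q_x\rangle-2f_x$, this becomes

$$\omega(F_t(x),F_t(y))=\omega(x,y)+t(\psi_y-\psi_x)+t\rho(x,y), \tag{4.1}$$

where

$$\rho(x,y)=\beta(x,y)-\langle g_x+g_y,q_y-q_x\rangle+2f_y-2f_x.$$

By (3.5), $|\rho(x,y)|\le\frac\delta2|x-y|^2$.

**Step 3: two Cayley steps.** Fix $x\ne y$ and put $u=(x-y)/|x-y|$. The vectors $Qu$ and $Gu$ are orthogonal and have length $1+O(\delta)$. Also $|s_t-\sqrt t|\le\delta$, $t/s_t\le1$ and $|g_x-g_y|\le\delta|x-y|$. Hence there are orthonormal vectors $u_1,u_2$ such that, uniformly in $t$,

$$\frac{F_t(x)-F_t(y)}{|x-y|}=\sqrt{1-t}\,u_1+\sqrt t\,u_2+O(\delta).$$

Take $(a,b)=(F_0,F_{1/2})$ or $(a,b)=(F_{1/2},F_1)$. In both cases the leading terms are unit vectors at angle $\pi/4$. In the notation of Proposition 2.2,

$$|z_x-z_y|=\big(\cos\tfrac\pi8+O(\delta)\big)|x-y|,\qquad|v_x-v_y|=\big(\sin\tfrac\pi8+O(\delta)\big)|x-y|.$$

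By (4.1), the proposition applies with potential $\psi/2$, with $\ell=\tan\frac\pi8+O(\delta)$ and with $\eta=O(\delta)$. Since $\tan\frac\pi8<0.415$, we can fix $\delta$ so that $\ell+\eta<0.42$.

We obtain Cayley transforms that send $F_0$ to $F_{1/2}$ and $F_{1/2}$ to $F_1$. Their composition is bi-Lipschitz with constant $(1.42/0.58)^2<6$. ∎

### 4.3. Compact sets and optimal rates

**Theorem 4.3.** *For every nonempty compact $K\subset\mathbb R^{2n}$ and every $\varepsilon>0$, there is a 6-stable symplectic autoencoder of order $k\le C\,\Sigma(K,\varepsilon)^2$ such that for all $x\in K$,*

$$\operatorname{dist}(\Psi(x),\operatorname{ran}U)\le6\varepsilon,\qquad |x-\mathsf{dec}(\mathsf{enc}(x))|\le36\varepsilon.$$

*Proof.* Apply Theorem 4.2 to a maximal subset $X\subset K$ with pairwise distances greater than $\varepsilon$. Let $U$ be a complex isometry onto the resulting subspace. Every point of $K$ is within $\varepsilon$ of $X$, which gives the first bound. The second follows because $UU^+$ is the orthogonal projection onto $\operatorname{ran}U$ and $\Psi^{-1}$ is 6-Lipschitz. ∎

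The theorem also holds in an infinite-dimensional complex Hilbert space. There one constructs $\Psi$ on the complex span of $X$ and extends it by the identity on the orthogonal complement.

We now compare three sequences, indexed by $k\ge0$.

- The *symplectic manifold width* $\delta_k^{\mathrm{Sp}}(K)$ is the infimum of the worst-case reconstruction error on $K$ over 6-stable symplectic autoencoders of order at most $k$.
- The *stable manifold width* $\delta^*_{k,\gamma}(K)$ of [9] is the same infimum over all $\gamma$-Lipschitz maps $K\to\mathbb R^k$ and $\mathbb R^k\to\mathbb R^{2n}$, and over all norms on $\mathbb R^k$.
- The *entropy number* $e_k(K)$ is the infimum of the radii for which $2^k$ balls cover $K$.

For a nonnegative sequence $(a_k)$, write $\|a_k\|_\alpha=\sup_{k\ge0}(k+1)^\alpha a_k$.

**Theorem 4.4.** *Let $\alpha>0$ and $\gamma\ge6$. For every nonempty compact $K\subset\mathbb R^{2n}$,*

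$$\|\delta_k^{\mathrm{Sp}}(K)\|_\alpha\ \asymp\ \|\delta^*_{k,\gamma}(K)\|_\alpha\ \asymp\ \|e_k(K)\|_\alpha,$$

*with constants depending only on $\alpha$ and $\gamma$.*

*Proof.* The Carl-type inequality of [9, Section 3] states that $\|e_k\|_\alpha\le C_{\alpha,\gamma}\|\delta^*_{k,\gamma}\|_\alpha$. By definition, $\delta^*_{k,\gamma}\le\delta^{\mathrm{Sp}}_{\lfloor k/2\rfloor}$, so $\|\delta^*_{k,\gamma}\|_\alpha\le2^\alpha\|\delta_k^{\mathrm{Sp}}\|_\alpha$.

It remains to bound $\|\delta_k^{\mathrm{Sp}}\|_\alpha$ by a multiple of $B=\|e_k\|_\alpha$. If $B=0$, then $K$ is a point and all widths vanish. Otherwise, for $t>0$, the index $j=\lfloor(2B/t)^{1/\alpha}\rfloor$ satisfies $2e_j<t$. Hence $\mathcal H(K,t)\le(2B/t)^{1/\alpha}$.

Summing a geometric series shows that the order in Theorem 4.3 is at most $C_\alpha(B/\varepsilon)^{1/\alpha}$. Choose $\varepsilon$ so that this quantity equals $(k+1)/2$. The order is an integer and is therefore at most $k$. Thus $\delta_k^{\mathrm{Sp}}\le36(2C_\alpha)^\alpha B(k+1)^{-\alpha}$. ∎

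With finitely many parameters, among which time may be counted, the decay is faster than any power.

**Corollary 4.5.** *Let $\Omega\subset[0,1]^d$ be nonempty and compact, and let $0<s\le1$. Suppose that $u\colon\Omega\to\mathbb R^{2n}$ satisfies $|u(\mu)-u(\mu')|\le\|\mu-\mu'\|_\infty^s$. Then*

$$\delta_k^{\mathrm{Sp}}(u(\Omega))\le C\exp\big(-c\,(sk/d)^{1/3}\big).$$

*Proof.* The entropy vanishes for $t\ge1$. For $t<1$ it is at most $d\log\lceil t^{-1/s}\rceil\le\frac ds\log(2/t)$. Hence $\Sigma(u(\Omega),\varepsilon)^2\le C\frac ds\log^3(2/\varepsilon)$ for $\varepsilon<1$. Apply Theorem 4.3. ∎

**Remark 4.6.** Consider a moving front. For $0\le j\le n$, let $x_j\in\mathbb R^{2n}$ have its first $j$ entries equal to $n^{-1/2}$ and all others zero. Since $|x_i-x_j|^2=|i-j|/n$, Corollary 4.5 gives the error $Ce^{-ck^{1/3}}$, uniformly in $n$.

Linear bases behave very differently, by the argument of [3]. If $4k\le n$, there are $4k$ orthogonal differences of snapshots, each of squared length at least $1/(8k)$. Any subspace of dimension $2k$ misses at least half the squared length of one of them. So every $U\in\operatorname{SpSt}(2n,2k)$ leaves a worst-case error of at least $1/(8\sqrt k)$.

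## 5. Reduced dynamics and computational issues

### 5.1. Symplectic time stepping on the reduced space

In the next theorem, $\Phi$ may be a flow map of a Hamiltonian system or a step of a symplectic integrator. The autoencoder does not depend on $\Phi$, so one autoencoder serves a whole parameterized family.

**Theorem 5.1.** *For every nonempty compact $K\subset\mathbb R^{2n}$ and $\varepsilon>0$, there is a 6-stable symplectic autoencoder of order $k\le C\,\Sigma(K,\varepsilon)^2$ with the following property. For every $L$-bi-Lipschitz symplectomorphism $\Phi$ of $\mathbb R^{2n}$, there is a $\gamma_L$-bi-Lipschitz symplectomorphism $\varphi$ of $\mathbb R^{2k}$ such that*

$$\big|\Phi^N(x)-\mathsf{dec}\big(\varphi^N(\mathsf{enc}(x))\big)\big|\le\gamma_L^{N+1}\varepsilon$$

*whenever $x,\Phi(x),\dots,\Phi^N(x)\in K$. The constant $\gamma_L$ depends only on $L$.*

*Proof.* Take $\Psi$ and the order $k_0$ from Theorem 4.3. After composing with a unitary map, $\Psi(K)$ lies within $6\varepsilon$ of $\mathbb C^{k_0}$. If $2k_0\ge n$, use the identity autoencoder and $\varphi=\Phi$. Otherwise put $k=2k_0$, and let $U$ be the inclusion of $\mathbb C^{k_0}\oplus\mathbb C^{k_0}$. The reconstruction error is still at most $36\varepsilon$.

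Put $\widetilde\Phi=\Psi\Phi\Psi^{-1}$, $M=36L$ and $R=24M\varepsilon$. We may assume that $K'=K\cap\Phi^{-1}(K)$ is nonempty. Choose a maximal $Y\subset\Psi(K')$ with pairwise distances greater than $R$. For $y\in Y$, let $a_y$ and $b_y$ be the projections of $y$ and $\widetilde\Phi(y)$ onto $\mathbb C^{k_0}$. Both projections move the point by at most $6\varepsilon$. So for distinct $y,y'\in Y$ at distance $d$,

$$\frac d{2M}\le|a_y-a_{y'}|,\ |b_y-b_{y'}|\le Md.$$

Let $\lambda$ be the one-form $\lambda_x(v)=\omega(x,v)$. Since $\widetilde\Phi$ is symplectic, $\widetilde\Phi^*\lambda-\lambda$ is the differential of a function $\psi$. The integral of $\lambda$ over the segment from $y$ to $y'$ is $\omega(y,y')$. Its integral over the image curve $\zeta(t)=\widetilde\Phi(y+t(y'-y))$ is

$$\omega(\zeta(0),\zeta(1))+\int_0^1\omega(\zeta(t)-\zeta(0),\dot\zeta(t))\,dt,$$

and the last term has modulus at most $M^2d^2/2$. Projecting changes each of $\omega(y,y')$ and $\omega(\zeta(0),\zeta(1))$ by at most $36\varepsilon^2$. Hence

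$$|\omega(b_y,b_{y'})-\omega(a_y,a_{y'})-\psi(y')+\psi(y)|\le M^2d^2.$$

Consider the configurations $(a_y\cos\tau,\ b_y\sin\tau)\in\mathbb C^k$. Divide $[0,\pi/2]$ into $N_0=\lceil20\pi M^4\rceil$ steps of length $h\le1/(40M^4)$. For each step, in the notation of Proposition 2.2,

$$|v_y-v_{y'}|\le\tfrac12hMd,\qquad|z_y-z_{y'}|\ge\frac d{4M}.$$

Since $\sin^2\tau$ changes by at most $h$, the proposition applies with a multiple of $\psi$, with $\ell=2hM^2$ and with $\eta=16hM^4$. As $\ell+\eta<1/2$, each step is realized by a 3-bi-Lipschitz Cayley transform.

Compose these maps and then swap the two factors. The result is a $3^{N_0}$-bi-Lipschitz symplectomorphism $\varphi$ with $\varphi(a_y,0)=(b_y,0)$.

For $x\in K'$, choose $y\in Y$ within $R$ of $\Psi(x)$. Then

$$|\varphi(\mathsf{enc}(x))-\mathsf{enc}(\Phi(x))|\le3^{N_0}(R+6\varepsilon)+MR+6\varepsilon=:C_L\varepsilon.$$

By induction, the error in the reduced space after $N$ steps is at most $C_L3^{N_0N}\varepsilon$. Decoding multiplies it by at most 6 and adds at most $36\varepsilon$. ∎

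### 5.2. Computational issues

The construction needs no nonconvex optimization. It uses nets, one random unitary projection, the convex quadratic system (3.5) in the unknowns $(f,g)$, and two smoothed Wells extensions. The latter are given by the convex envelope formula of [18].

The theorems bound the reduced dimension and the stability constants. They do not bound the cost of storing or evaluating the decoder, which depends on the size of the net. The universal constants have not been optimized and are far too large for direct use. The map $\varphi$ is obtained by interpolation, and we do not claim that it is the symplectic manifold Galerkin flow of [5].

## 6. Conclusion

Preserving the symplectic structure does not reduce the algebraic approximation rate of stable nonlinear model reduction. Two nonlinear Cayley transforms, placed in front of an orthonormal symplectic basis, already attain the entropy rate for every compact set, with Lipschitz constant 6 in all dimensions.

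For decay faster than algebraic, a logarithmic gap remains. Our bound $\Sigma(K,\varepsilon)^2$ exceeds the entropy $\mathcal H(K,\varepsilon)$ by a factor of at most $\lceil\log_2(\operatorname{diam}K/\varepsilon)\rceil^2$. We do not know whether this factor can be removed, or whether $\log^3m$ in Theorem 4.2 can be replaced by $\log m$.
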